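\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\acd}{\mathrm{acd}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\bC}{\mathbf C}
\newcommand{\bO}{\mathbf O}
\newcommand{\bN}{\mathbf N}
\newcommand{\bZ}{\mathbf Z}
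\newcommand{\Al}{\textup{\textsf{A}}}
\newcommand{\Sy}{\textup{\textsf{S}}}

\begin{document}

\title[Optimal forms of Thompson's theorem]
{Characters of $p'$-degree\\ and optimal forms of Thompson's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thompson proved that a finite group $G$ has a normal $p$-complement
when its irreducible characters of $p'$-degree are all linear. Hung
and Lewis showed that it suffices for the average of these degrees to
lie below a certain constant smaller than $2$. We determine the best
possible constant for every prime $p$, every group order, and every
field of values containing the $p$th roots of unity. We also find the
best possible bound on the average, asymptotic to $p$, that forces
$\bO^{p'}(G)$ to have a normal $p$-complement. For $p\geq5$ we
describe the non-$p$-solvable groups with the smallest average.
\end{abstract}

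\maketitle

\section{Introduction}

Let $p$ be a prime. A well-known theorem of Thompson \cite{Th} says
that a finite group with no nonlinear irreducible character of
$p'$-degree is $p$-nilpotent, that is, it has a normal
$p$-complement. Write $\acd_{p'}(G)$ for the average degree of the
irreducible characters of $G$ of $p'$-degree. Hung \cite{Hung} reached
Thompson's conclusion assuming only $\acd_{2'}(G)<3/2$, or
$\acd_{p'}(G)<4/3$ for odd $p$. He proposed a better constant for odd
$p$, which was confirmed by Lewis \cite{Lewis}.

\begin{theorem*}[Hung, Lewis]
If $p=2$ and $\acd_{2'}(G)<3/2$, or if $p$ is odd and
$\acd_{p'}(G)<2(p+1)/(p+3)$, then $G$ has a normal $p$-complement.
\end{theorem*}

Building on work of Navarro and Tiep \cite{NT}, both authors also
considered the average $\acd_{\FF,p'}(G)$ over the characters of
$p'$-degree with values in a field $\FF$ containing the $p$th
cyclotomic field $\QQ_p$. For groups of odd order the constants can be
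raised. This was begun in \cite{Lewis} and continued by Elsharif and
Lewis \cite{EL}, whose bounds depend on $\FF$ and on the arithmetic
of~$p$.

Our first theorem identifies the groups that determine all bounds of
this kind. Call a group $\Gamma=V\rtimes X$ \emph{$p$-critical} if $V$
is a faithful irreducible $X$-module over the field of $p$ elements
and one of the following holds:
\begin{enumerate}
\item[(I)] $X$ is cyclic of order $d>1$;
\item[(II)] $X$ is a Frobenius group whose kernel has prime order $s$
and whose complement has $p$-power order $k$.
\end{enumerate}
These groups are not $p$-nilpotent. If $m$ is the number of $d$th
roots of unity in $\FF$, then
\begin{equation}\label{eq-critical}
\acd_{\FF,p'}(\Gamma)=
\begin{cases}
\dfrac{m+|V|-1}{m+(|V|-1)/d}&\text{in type (I)},\\[3mm]
s-\dfrac{s-1}{|V|^{1/k}}&\text{in type (II)}.
\end{cases}
\end{equation}

\begin{theorem}\label{main-1}
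Let $p$ be a prime and $\FF$ a field with
$\QQ_p\subseteq\FF\subseteq\CC$. If a finite group $G$ has no normal
$p$-complement, then $G$ has a $p$-critical section $\Gamma$ such that
\[\acd_{\FF,p'}(G)\geq\acd_{\FF,p'}(\Gamma).\]
\end{theorem}

Let $b_{\FF,p}(n)$ be the least value of \eqref{eq-critical} over the
$p$-critical groups of order dividing $n$, or $\infty$ if there are
none. By Lemma~\ref{lem-critical}, this is an explicit arithmetic
function of $n$.

\begin{corollary}\label{cor-order}
If $|G|=n$ and $\acd_{\FF,p'}(G)<b_{\FF,p}(n)$, then $G$ has a normal
$p$-complement. Whenever $b_{\FF,p}(n)$ is finite, it is attained by a
group of order $n$ with no normal $p$-complement.
\end{corollary}

The earlier results correspond to minimizing over all $n$, or over all
odd $n$. For an individual $n$ the bound can be far larger. For
example, $b_{\CC,2}(2^{19}\cdot19)=19-9/256$. This value comes from a
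group of type (II), while the only competing group of type (I) has the
larger average $19-342/13816$. So type (II) cannot be omitted.

The theorem of Hung and Lewis can also be sharpened for groups
involving $\Al_4$ or the dihedral group $D_{2p}$ of order $2p$, which
are its extremal examples. Let $P$ be a Sylow $p$-subgroup of $G$. By
Tate's theorem \cite{Tate}, $G$ is $p$-nilpotent exactly when the
focal subgroup $P\cap G'$ equals $P'$. The following is therefore a
quantitative form of their result.

\begin{theorem}\label{main-2}
Let $P$ be a Sylow $p$-subgroup of a finite group $G$, and put
$h:=|P\cap G':P'|$.
\begin{enumerate}
\item[(i)] If $p$ is odd, then $\acd_{p'}(G)\geq 2(h+1)/(h+3)$.
\item[(ii)] If $p=2$, then $\acd_{2'}(G)\geq 2-2/h$. If moreover
$h=2$, then $\acd_{2'}(G)\geq2$.
\end{enumerate}
These bounds are best possible for every power $h$ of $p$.
\end{theorem}

We next show that Thompson's conclusion survives in a much longer
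range for $\bO^{p'}(G)$, the subgroup generated by the $p$-elements.
Put $c_2:=2$, $c_3:=3$, and
\[
c_p:=\acd_{p'}(\PSL(2,p))=\frac{p^2-p+1+(-1)^{(p-1)/2}}{p+3}
\qquad(p\geq5).
\]
Thus $p-4<c_p<p-2$ for $p\geq5$.

\begin{theorem}\label{main-3}
Let $p$ be a prime and $G$ a finite group. If $\acd_{p'}(G)<c_p$, then
$\bO^{p'}(G)$ has a normal $p$-complement.
\end{theorem}

In particular, for groups generated by their $p$-elements, the
constants of Hung and Lewis can be replaced by $c_p$. The groups
$\Sy_4$, $\SL(2,5)$ and $\PSL(2,p)$ show that $c_p$ is best possible
for $p=2$, $p=3$ and $p\geq5$, respectively. The main step is to prove
$p$-solvability, and there we also determine the extremal groups.

\begin{theorem}\label{main-4}
Let $p\geq5$ be a prime and $G$ a finite group that is not
$p$-solvable. Then $\acd_{p'}(G)\geq c_p$. Let $K$ be the intersection
of the kernels of the irreducible characters of $G$ of $p'$-degree.
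Equality holds if and only if $G/K\cong S\times A$, where $A$ is
abelian and either $S=\PSL(2,p)$, or $p$ is a Fermat prime and
$S=\SL(2,p-1)$.
\end{theorem}

Hung \cite[Theorem~1.2]{Hung} proved that a nonsolvable group has
$\acd_{p'}(G)\geq3$ for $p\leq3$, $\acd_{5'}(G)\geq11/4=c_5$, and
$\acd_{p'}(G)\geq16/5$ for $p>5$. For the average of \emph{all}
degrees, solvability was studied in \cite{ILM,MN}, and Qian
\cite{Qian} showed that $\PSL(2,p)$ is extremal among the
non-$p$-solvable groups.

The proofs start from the method of \cite{Hung,Lewis}, in which
characters of small degree are offset by characters lying over a
minimal normal subgroup. Once the bound exceeds $2$, it is no longer
enough to account for the linear characters, and one cannot simply
factor out a minimal normal subgroup contained in $G'$. We work
instead with a lowest chief factor that violates the conclusion, and
show that almost all $p'$-degree characters that see it have large
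degree. For Theorem~\ref{main-1} we also need that the characters of
small degree remain irreducible on the relevant inertia groups. Our
main results depend on the classification of finite simple groups.

Sections~\ref{sec-simple}, \ref{sec-count} and \ref{sec-critical} are
preparatory. Theorem~\ref{main-1} is proved in
Section~\ref{sec-nilpotency}. We treat $p$-solvable groups in
Section~\ref{sec-length} and obtain Theorems~\ref{main-3}
and~\ref{main-4} in Section~\ref{sec-solvability}.
Section~\ref{sec-focal} contains the proof of Theorem~\ref{main-2}.

\section{Characters of $p'$-degree of simple groups}\label{sec-simple}

All groups are finite, and $\FF$ always denotes a field with
$\QQ_p\subseteq\FF\subseteq\CC$. For $N\unlhd G$, the set $\Irr(G|N)$
consists of the irreducible characters of $G$ whose kernels do not
contain $N$. For $\lambda\in\Irr(N)$, the set $\Irr(G|\lambda)$
consists of those lying over $\lambda$. Subscripts $p'$ and $\FF$
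select the characters of $p'$-degree and those with values in $\FF$.
We put $k_{p'}(G):=|\Irr_{p'}(G)|$. A group \emph{involves} $H$ if it
has a section isomorphic to $H$. Our reference for character theory is
\cite{Is}.

The first lemma is \cite[Theorem~3.3]{NT} together with the proof of
\cite[Theorem~2.1]{Hung}.

\begin{lemma}\label{lem-NT}
Let $S$ be a nonabelian simple group. There is an $\Aut(S)$-orbit
$\mathcal O$ of nontrivial characters in $\Irr_{p'}(S)$, of length
prime to $p$, each member of which extends to a $\QQ_p$-valued
character of its stabilizer in $\Aut(S)$.

If $N=S^r$ is a minimal normal subgroup of $G$, then some
$\psi=\theta_1\times\cdots\times\theta_r$ with $\theta_i\in\mathcal O$
has an inertia group $T$ of $p'$-index in $G$ and extends to a
$\QQ_p$-valued character of $T$.
\end{lemma}

\begin{lemma}\label{lem-tensor}
Let $N=S^r$ be a nonabelian minimal normal subgroup of $G$, where $S$
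is a simple factor. If $\theta\in\Irr(S)$ extends to a $\QQ_p$-valued
character of $\bN_G(S)/\bC_G(S)$, then some $\psi\in\Irr(N)$ of degree
$\theta(1)^r$ extends to a $\QQ_p$-valued character of $G$.
\end{lemma}

\begin{proof}
Inflate the extension to $\bN_G(S)$ and tensor induce it to $G$. The
values of the resulting character are products of values of the
extension. Its restriction to $N$ is a product of $r$ conjugates of
$\theta$, one on each simple factor.
\end{proof}

We count the Tits group as sporadic, and regard $\PSp(4,2)'$,
$G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL(2,9)$, $\PSU(3,3)$ and
$\PSL(2,8)$. Each nonabelian simple group $S$ then lies in one of the
following classes:
\begin{enumerate}
\item[(a)] groups of Lie type in characteristic $p$;
\item[(b)] the groups $\PSL(2,q)$ with $p\nmid q$;
\item[(c)] sporadic groups;
\item[(d)] the groups $\Al_n$ with $n\geq7$, and the groups of Lie
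type in characteristic different from $p$ that are not isomorphic to
any $\PSL(2,q)$.
\end{enumerate}
Let $d(S)$ be the least degree of a nontrivial irreducible character
of $S$. Suppose that $S$ is in class (a), with field parameter $q$. By
\cite{LS}, we have $d(S)\geq q-1$ unless $S=\PSL(2,q)$ with $q$ odd.
Also, if $p\geq5$ and $S\ncong\PSL(2,p)$, then the nontrivial
irreducible characters of the covering groups of $S$ have degree at
least $(p^2-1)/2$.

We will also use that the Steinberg character of a simple group $S$ of
Lie type extends to a rational character of $\Aut(S)$, see
\cite{Feit,Schmid}.

\begin{lemma}\label{lem-generic}
If $S$ is in class \textup{(d)}, then some $\theta\in\Irr_{p'}(S)$
extends to a rational character of $\Aut(S)$ and satisfies
$\theta(1)\geq2s-1$ for every prime divisor $s$ of $|S|$.
\end{lemma}

\begin{proof}
For $n\geq7$, the characters of $\Sy_n$ labeled by $(n-2,2)$ and
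$(n-2,1,1)$ are irreducible on $\Al_n$. Their degrees $n(n-3)/2$ and
$(n-1)(n-2)/2$ are consecutive and at least $2n$, so one of them will
do.

For $S$ of Lie type take the Steinberg character, of degree $q^a$ say.
If $S$ is a Suzuki group, then $a=2$, $q\geq8$ and $s\leq2q$. If $S$
is $\PSL(3,q)$, $\PSU(3,q)$ or ${}^2G_2(q)$, then $a=3$, $q\geq3$ and
$s\leq q^2+q+1$. In the other cases the order formulas give
$s\leq q^{a-2}+1$. Hence $2s-1\leq q^a$ in every case.
\end{proof}

The next facts can be read from \cite{Atl}.

\begin{lemma}\label{lem-sporadic}
Let $S$ be sporadic and $s$ the largest prime divisor of $|S|$.
\begin{enumerate}
\item[(i)] $|\Out(S)|\leq2$, and $S$ involves $\Al_5$.
\item[(ii)] $d(S)\geq2s-1$, unless $S$ is $M_{11}$, $M_{12}$,
$M_{23}$, $M_{24}$, $Co_2$ or $Co_3$. For these six groups
$d(S)\geq s-1$, and $|S|$ is not divisible by the square of a prime
greater than $5$. The first four have an irreducible character of
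degree $45$, and the last two have one of degree $275$.
\item[(iii)] If $|\Out(S)|=2$, $p\geq7$ and $p^2$ divides $|S|$, then
$p=7$, $S$ is $He$, $O'N$ or $Fi_{24}'$, and $S$ involves $D_{14}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem-brauer}
Let $S$ be sporadic and $S\leq A\leq\Aut(S)$. Suppose that $p\geq7$
divides $|S|$ and that $A$ does not involve $D_{2p}$. Then some
nontrivial $\theta\in\Irr_{p'}(S)$ extends to a $\QQ_p$-valued
character of $A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-NT} we may assume that $|A:S|=2$. A Sylow
$p$-subgroup $P=\langle x\rangle$ of $A$ then has order $p$ by
Lemma~\ref{lem-sporadic}(iii). Since $D_{2p}$ is not involved,
$e:=|\bN_A(P):\bC_A(P)|$ is odd. So $e<p-1$, and $A=S\bC_A(P)$ by the
Frattini argument.

By Brauer's theory \cite{Brauer}, the principal $p$-block of $A$ has
$(p-1)/e$ exceptional characters. Up to a common sign, their values at
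$x$ are the $(p-1)/e$ distinct Gauss periods, each a sum of $e$
distinct primitive $p$th roots of unity. The other characters in the
block take the value $\pm1$ at $x$. An exceptional character $\chi$ is
thus determined within the block by $\chi(x)\in\QQ_p$. As the block is
Galois invariant, $\chi$ is $\QQ_p$-valued. Since $\chi(x)$ is
irrational, $\chi$ is nontrivial on $S$ and is not of defect zero, so
$p\nmid\chi(1)$.

If $\chi_S$ were reducible, its two constituents would be conjugate
under $\bC_A(P)$, and $\chi(x)/2$ would be an algebraic integer. This
is impossible, because the primitive $p$th roots of unity form an
integral basis of $\QQ_p$. We take $\theta:=\chi_S$.
\end{proof}

\section{Counting characters above a normal subgroup}\label{sec-count}

The following observation selects the normal subgroup to which we
apply induction.

\begin{lemma}\label{lem-lowest}
Let $\mathcal B$ be a nonempty set of chief factors of $G$, closed
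under $G$-isomorphism. There is $L/R\in\mathcal B$ such that every
normal subgroup of $G$ properly contained in $L$ lies in $R$. For
every $\chi\in\Irr(G|L)$, the group $G/\Ker(\chi)$ has a chief factor
that is $G$-isomorphic to $L/R$.
\end{lemma}

\begin{proof}
Choose $L/R\in\mathcal B$ with $|L|$ minimal. If $M<L$ is normal in
$G$ and $M\nleq R$, then $M/(M\cap R)$ is $G$-isomorphic to $L/R$, a
contradiction. If $K=\Ker(\chi)$ does not contain $L$, then
$K\cap L\leq R$, and so $LK/RK$ is $G$-isomorphic to $L/R$.
\end{proof}

Fix a real number $b>1$ and $N\unlhd G$, and put
\[\mathcal S:=\{\beta\in\Irr_{\FF,p'}(G/N)\mid\beta(1)<b\}.\]
For $N\leq T\leq G$, we call a positive number $n$ \emph{admissible}
for $T$ if
\[|\mathcal S|\leq n\,|\Irr_{\FF,p'}(T/N)|.\]
Clearly $1$ is admissible for $G$. The next result develops the counts
in \cite[Lemma~9.2]{Hung} and \cite[Theorem~3.3]{Lewis}.

\begin{proposition}\label{prop-count}
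Assume that every character in $\Irr_{p'}(G|N)$ has degree at least
$b$. Let $\psi_1,\dots,\psi_e\in\Irr_{p'}(N)$ be nontrivial and
pairwise nonconjugate in $G$. Suppose that the inertia group $T_i$ of
$\psi_i$ has index $t_i$ prime to $p$, that $\psi_i$ extends to an
$\FF$-valued character of $T_i$, and that $n_i$ is admissible for
$T_i$. If
\begin{equation}\label{eq-count}
\sum_{i=1}^e\frac{t_i\psi_i(1)-b}{n_i}\geq b-1,
\end{equation}
then $\acd_{\FF,p'}(G)\geq b$. If \eqref{eq-count} is strict, so is
the conclusion.
\end{proposition}

\begin{proof}
Let $\hat\psi_i$ be the given extension. By Gallagher's theorem and
the Clifford correspondence, the characters $(\gamma\hat\psi_i)^G$
with $\gamma\in\Irr_{\FF,p'}(T_i/N)$ are distinct members of
$\Irr_{\FF,p'}(G|N)$. There are at least $|\mathcal S|/n_i$ of them,
and their least degree is $t_i\psi_i(1)\geq b$. Every character in
$\Irr_{\FF,p'}(G)$ of degree less than $b$ lies in $\mathcal S$.
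Therefore
\[
\sum_{\chi\in\Irr_{\FF,p'}(G)}(\chi(1)-b)\geq
|\mathcal S|\Big(1-b+\sum_{i=1}^e\frac{t_i\psi_i(1)-b}{n_i}\Big).
\]
Since $1_G\in\mathcal S$, both statements follow.
\end{proof}

\begin{lemma}\label{lem-admissible}
Let $N\leq T\leq G$.
\begin{enumerate}
\item[(i)] If $\FF=\CC$, then $|G:T|$ is admissible for $T$.
\item[(ii)] Suppose that $T$ contains a subgroup $M\unlhd G$ on which
every member of $\mathcal S$ is irreducible. Then the number of
$\FF$-valued linear characters of $G$ trivial on $T$ is admissible for
$T$. In particular, so are $|G:TG'|$ and $|G:T|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \cite[Lemma~9.1]{Hung}, which states that
\begin{equation}\label{eq-subgroup}
k_{p'}(H)\leq|H:U|\,k_{p'}(U)\quad\text{whenever }U\leq H.
\end{equation}
In (ii), restriction maps $\mathcal S$ into $\Irr_{\FF,p'}(T/N)$.
Suppose that $\beta,\beta'\in\mathcal S$ agree on $T$. By Gallagher's
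theorem, $\beta'=\beta\lambda$ for a unique $\lambda\in\Irr(G/M)$,
which is linear. Uniqueness shows that $\lambda$ is $\FF$-valued, and
Gallagher's theorem in $T$ shows that $\lambda_T=1_T$. This bounds the
fibers of the restriction map as required.
\end{proof}

If $G=V\rtimes H$ with $V$ abelian, then each $\psi\in\Irr(V)$ extends
to its inertia group by $vh\mapsto\psi(v)$. This extension is
$\QQ_p$-valued when $V$ is an elementary abelian $p$-group. We use
this without further mention.

\section{Critical groups}\label{sec-critical}

Write $o_d(p)$ for the order of $p$ modulo $d$.

\begin{lemma}\label{lem-critical}
Groups of type \textup{(I)} exist exactly when $p\nmid d$, and then
$\dim V=o_d(p)$. Groups of type \textup{(II)} exist exactly when the
$p$-power $k>1$ divides $s-1$, and then
$\dim V=\operatorname{lcm}(o_s(p),k)$.

In type \textup{(I)}, $X$ acts semiregularly on
$\Irr(V)\setminus\{1_V\}$. In type \textup{(II)}, it has exactly
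$|V|^{1/k}-1$ orbits of $p'$-length on this set, and their stabilizers
are Frobenius complements. In both types \eqref{eq-critical} holds.
\end{lemma}

\begin{proof}
In type (I), $V$ is the additive group of the field generated by a
primitive $d$th root of unity, and $X$ acts by multiplication. So
$\Gamma$ has $d$ linear characters, $m$ of them $\FF$-valued, and
$(|V|-1)/d$ characters of degree $d$, all $\QQ_p$-valued. This
computation appears in \cite[Lemma~3.1]{Lewis}.

In type (II), identify a complement $P$ with the subgroup of order $k$
of $(\mathbb Z/s\mathbb Z)^\times$. Over an algebraically closed field
of characteristic $p$, the faithful irreducible $X$-modules are
induced from the kernel. They are free of rank one over $P$ and are
indexed by the cosets of $P$. After extension of scalars, $V$ is the
sum of a Galois orbit of these modules. So
$\dim V=|\langle P,p\rangle|=\operatorname{lcm}(o_s(p),k)$, and $P$
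has $q:=|V|^{1/k}$ fixed points on $V$ and on $\Irr(V)$.

Since $P$ is maximal and self-normalizing in $X$, its $q-1$ nontrivial
fixed characters have stabilizer $P$ and are pairwise nonconjugate.
They represent the nontrivial orbits of $p'$-length. Let $m_0$ be the
number of $\FF$-valued linear characters of $P$. Then
$\Irr_{\FF,p'}(\Gamma)$ consists of $m_0$ linear characters and of
$m_0$ characters of degree $s$ over each of these $q-1$ orbits. The
average is $(1+(q-1)s)/q$.
\end{proof}

Note that $1<\acd_{\FF,p'}(\Gamma)<d$ in type (I).

\begin{lemma}\label{lem-degree}
Let $G$ be a group that is not $p$-nilpotent. There is a prime $s$
such that $G$ involves a $p$-critical group of type \textup{(I)} with
$d=s$, and every faithful $\chi\in\Irr_{p'}(G)$ has degree at least
$s$.
\end{lemma}

\begin{proof}
Let $U$ be a minimal non-$p$-nilpotent subgroup of $G$. By the
theorems of It\^o and Schmidt \cite[IV.5.4 and III.5.2]{Hup},
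$U=Q\rtimes\langle x\rangle$, where $Q$ is a $p$-group and $x$ is an
$s$-element for a prime $s\neq p$. Moreover,
$\Phi(Q)\langle x^s\rangle\leq\bZ(U)$, and $Q/\Phi(Q)$ is a nontrivial
irreducible $\langle x\rangle$-module. So
$U/\Phi(Q)\langle x^s\rangle$ is of type (I) with $d=s$.

As $\chi$ is faithful, $\chi_U$ has a nonlinear irreducible
constituent $\varphi$. We may assume that $s\nmid\varphi(1)$. Then
$\varphi_Q$ is irreducible, of degree $p^a>1$ say. The subgroup
$\bZ(\varphi_Q)$ is proper and $x$-invariant and contains $\Phi(Q)$,
so it equals $\Phi(Q)$. Thus $|Q:\Phi(Q)|=p^{2a}$ by
\cite[Theorem~2.31]{Is}. It follows that $o_s(p)=2a$, and so $s$
divides $p^a+1$. Finally, $\chi(1)\geq p^a$ and $p\nmid\chi(1)$ give
$\chi(1)\geq p^a+1\geq s$.
\end{proof}

\section{$\FF$-valued characters of $p'$-degree and
$p$-nilpotency}\label{sec-nilpotency}

In this section we fix $b>1$ and assume that
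\begin{equation}\label{eq-hyp}
\acd_{\FF,p'}(\Gamma)\geq b\quad
\text{for every $p$-critical section $\Gamma$ of $G$.}
\end{equation}
This hypothesis passes to sections. Call a prime $s$ \emph{small} if
$s\neq p$ and $s\leq b$. Recall that a group is $p$-nilpotent if and
only if its chief factors of order divisible by $p$ are all central.

\begin{lemma}\label{lem-small}
Assume \eqref{eq-hyp}.
\begin{enumerate}
\item[(i)] If $s$ is small, an $s$-element of $G$ centralizes every
$p$-subgroup that it normalizes.
\item[(ii)] If $\chi\in\Irr_{p'}(G)$ and $G/\Ker(\chi)$ is not
$p$-nilpotent, then $\chi(1)>b$.
\item[(iii)] If $M\unlhd G$ and no small prime divides $|G:M|$, then
every $\beta\in\Irr_{p'}(G)$ with $\beta(1)<b$ is irreducible on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every section of type (I) has $d>b$. So (ii) follows from
Lemma~\ref{lem-degree}. If an $s$-element $x$ normalizes but does not
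centralize a $p$-subgroup $Q$, then $Q\langle x\rangle$ is not
$p$-nilpotent, and the same lemma gives $s>b$. This proves (i). In
(iii), all prime divisors of $\beta(1)$ are small. Hence $\beta(1)$ is
coprime to $|G:M|$, and \cite[Corollary~11.29]{Is} applies.
\end{proof}

If $N$ is a noncentral minimal normal subgroup of order divisible by
$p$, then (ii) shows that all characters in $\Irr_{p'}(G|N)$ have
degree greater than $b$. In the next two proofs it therefore suffices
to verify \eqref{eq-count}.

\begin{proposition}\label{prop-abelian}
Assume \eqref{eq-hyp}. Let $G=V\rtimes H$, where $V$ is a noncentral
minimal normal $p$-subgroup and $H$ is $p$-nilpotent. Then
$\acd_{\FF,p'}(G)\geq b$.
\end{proposition}

\begin{proof}
Put $N:=V$, $M:=\bC_G(V)$ and $X:=G/M$. Then $X\neq1$ acts faithfully
and irreducibly on $V$ and on $\Irr(V)$, and $\Gamma:=V\rtimes X$ is a
quotient of $G$. By Lemma~\ref{lem-small}, no small prime divides
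$|X|$, and Lemma~\ref{lem-admissible}(ii) applies to the inertia group
of every character of $V$.

Suppose that $X$ is abelian. Then $\Gamma$ is of type (I). There are
$(|V|-1)/d$ nontrivial orbits on $\Irr(V)$, and $m$ is admissible for
their common inertia group $M$. Condition \eqref{eq-count} becomes
\[\frac{|V|-1}{d}\cdot\frac{d-b}{m}\geq b-1.\]
By \eqref{eq-critical}, this is the inequality
$\acd_{\FF,p'}(\Gamma)\geq b$, which holds by hypothesis.

Now suppose that $X$ is nonabelian. Since $p\nmid|V|-1$, some
nontrivial $\psi\in\Irr(V)$ has an inertia group $T$ of index $t$
prime to $p$. Every prime divisor of $t$ exceeds $b$. Write $t=uv$
with $u:=|TG':T|$ and $v:=|G:TG'|$. As $X'$ fixes no nontrivial
character of $V$, we have $u>1$, and so $u>b$. The number $v$ is
admissible for $T$. If $v>1$, then $v>b$ and
\[(t-b)/v=u-b/v>b-1.\]
If $v=1$ and $t\geq2b-1$, then $\psi$ alone again satisfies
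\eqref{eq-count}.

It remains to treat the case $t<2b-1$. As $b^2\geq2b-1$, the index $t$
is a prime $s$. The orbit of $\psi$ generates $\Irr(V)$, so $X$ is a
nonabelian transitive permutation group of degree $s$. In particular
$s\geq3$, whence $b>2$. The normal $p$-complement of $X$ therefore has
odd order, and $X$ is solvable. By Galois' theorem, $X$ is a Frobenius
group of order $sk$ with $k\mid s-1$. Every prime divisor of $k$ is at
most $\max\{2,(s-1)/2\}<b$ and is not small. So $k$ is a power of $p$,
and $\Gamma$ is of type (II).

We now use all $|V|^{1/k}-1$ orbits described in
Lemma~\ref{lem-critical}. Their inertia groups satisfy $T_iG'=G$, so
we may take $n_i=1$. Then \eqref{eq-count} reads
\[(|V|^{1/k}-1)(s-b)\geq b-1,\]
which is again the inequality $\acd_{\FF,p'}(\Gamma)\geq b$.
\end{proof}

\begin{proposition}\label{prop-nonabelian}
Assume \eqref{eq-hyp}. If $G$ has a nonabelian minimal normal subgroup
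$N$ of order divisible by $p$, then $\acd_{\FF,p'}(G)\geq b$.
\end{proposition}

\begin{proof}
Write $N=S^r$. Let $\psi$ and $T$ be as in Lemma~\ref{lem-NT}, and put
$t:=|G:T|$. If $b\leq2$, then $\mathcal S$ consists of linear
characters, so $t$ is admissible for $T$. As
$\psi(1)-b/t\geq3-2\geq b-1$, we are done.

So let $b>2$. Then $G$ does not involve $D_{2p}$ if $p$ is odd, and
does not involve $\Al_4$ if $p=2$, since these $p$-critical groups
have average at most $2$. This excludes class (b). By
Lemma~\ref{lem-degree}, $S$ has a section of type (I) with $d=s_0$ for
some prime $s_0$, and $s_0>b$.

\smallskip
\emph{Classes \textup{(c)} and \textup{(d)}.} By
Lemma~\ref{lem-tensor}, it suffices to find $\theta\in\Irr_{p'}(S)$
with $\theta(1)\geq2s_0-1$ that extends to a $\QQ_p$-valued character
of $\bN_G(S)/\bC_G(S)$. In class (d), Lemma~\ref{lem-generic} provides
one.

Let $S$ be sporadic. Since $\Al_5$ contains $\Al_4$, $D_6$ and
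$D_{10}$, we have $p\geq7$, and we take $\theta$ from
Lemma~\ref{lem-brauer}. Its degree is large enough by
Lemma~\ref{lem-sporadic}(ii). Indeed, for the six groups listed there
a Sylow $p$-subgroup has order $p$, so that $s_0\mid p-1$ and
$2s_0\leq p-1\leq d(S)$.

\smallskip
\emph{Class \textup{(a)}.} We claim that no small prime $s$ divides
the index of $M:=N\bC_G(N)$. Otherwise, let $Q$ be a Sylow
$p$-subgroup of $N$. By the Frattini argument, some $s$-element
$x\in\bN_G(Q)$ lies outside $M$. It centralizes $Q$ by
Lemma~\ref{lem-small}(i). Hence it normalizes each simple factor of
$N$ and centralizes a Sylow $p$-subgroup of that factor. But the
centralizer in $\Aut(S)$ of a Sylow $p$-subgroup of $S$ is a $p$-group
\cite[Corollary~3.1.4]{GLS}. So $x\in\bC_G(N)$, a contradiction.

Since $M\leq T$, it follows that $t$ is admissible for $T$, and that
$t=1$ or $t>b$. Also $\psi(1)>b^r$, by Lemma~\ref{lem-small}(ii)
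applied to $S$. If $t>1$ or $r>1$, we obtain $\psi(1)-b/t>b-1$, as
required. So assume that $t=r=1$.

Let $q$ be the field parameter of $S$. If $q\leq3$, then $S$ involves
one of $\PSL(3,q)$, $\PSp(4,q)'$ and $\PSU(3,3)$. Each of these
contains $\Sy_4$, which is impossible as $p=q$. So $q\geq4$. Now $S$
involves $\PSL(2,q)$ or is a Suzuki group. In either case it has a
section of type (I) with $|V|=q$ and $d=(q-1)/\gcd(2,q-1)$. By
\eqref{eq-critical},
\[b\leq q/2\ \text{ if $q$ is even},\qquad
b\leq q/3\ \text{ if $q$ is odd}.\]
If $\psi(1)\geq q-1$, then $\psi(1)-b\geq b-1$ and we are done.
Otherwise $S=\PSL(2,q)$ with $q$ odd, and the orbit $\mathcal O$
consists of the two characters of degree $(q\pm1)/2$. As one of them
is $G$-invariant, both are, and both extend to $\QQ_p$-valued
characters of $G$. Together they contribute at least
$q-1-2b\geq b-1$ to \eqref{eq-count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-1}]
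A group that is not $p$-nilpotent has $p$-critical sections by
Lemma~\ref{lem-degree}, and their averages exceed $1$. So it suffices
to show, for fixed $b>1$, that a non-$p$-nilpotent group satisfying
\eqref{eq-hyp} has $\acd_{\FF,p'}(G)\geq b$. Let $G$ be a
counterexample of least order.

Apply Lemma~\ref{lem-lowest} to the noncentral chief factors of order
divisible by $p$, obtaining $L/R$. By Lemma~\ref{lem-small}(ii), all
characters in $\Irr_{p'}(G|L)$ have degree greater than $b$. If
$1<M\leq L$ is normal in $G$, then $\Irr(G|M)\subseteq\Irr(G|L)$.
Hence $\acd_{\FF,p'}(G/M)<b$, and $G/M$ is $p$-nilpotent by
minimality. Therefore $R=1$ and $G/L$ is $p$-nilpotent.

By Proposition~\ref{prop-nonabelian}, $L$ is abelian. A group is
$p$-nilpotent whenever its Frattini quotient is \cite[VI.6.3]{Hup}, so
$L\nleq\Phi(G)$. Thus $L$ has a complement in $G$, and
Proposition~\ref{prop-abelian} gives a contradiction.
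\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-order}]
The first statement follows from Theorem~\ref{main-1}. For the second,
let $\Gamma$ attain $b_{\FF,p}(n)$ and let $A$ be abelian of order
$n/|\Gamma|$. An irreducible character of $\Gamma\times A$ is
$\FF$-valued exactly when both of its factors are. So $\Gamma\times A$
has the same average as $\Gamma$.
\end{proof}

\section{Characters of $p'$-degree and $p$-length}\label{sec-length}

From now on we apply Proposition~\ref{prop-count} with $\FF=\CC$. We
need two facts about a $p$-solvable group $H$ with Sylow $p$-subgroup
$P$. The first is the McKay equality $k_{p'}(H)=k_{p'}(\bN_H(P))$, see
\cite{OW}. The second is Navarro's theorem \cite{Nav} that $\nu_p(U)$
divides $\nu_p(H)$ for all $U\leq H$, where $\nu_p$ denotes the number
of Sylow $p$-subgroups.

\begin{theorem}\label{thm-length}
If $G$ is $p$-solvable of $p$-length at least $2$, then
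$\acd_{p'}(G)\geq p$.
\end{theorem}

\begin{proof}
The subgroup $\bO_{p',p}(G)$ is the intersection of the centralizers
of the $p$-chief factors. So the $p$-length is at least $2$ exactly
when $p$ divides $|G:\bC_G(V)|$ for some $p$-chief factor $V$. A group
with such a factor has nonabelian Sylow $p$-subgroups, and hence its
faithful characters have degree at least $p$.

Let $G$ be a counterexample of least order, and apply
Lemma~\ref{lem-lowest} to these chief factors. All characters in
$\Irr(G|L)$ have degree at least $p$. As in the proof of
Theorem~\ref{main-1}, minimality shows that $R=1$ and that $G/L$ has
$p$-length at most $1$. Since $G$ and $G/\Phi(G)$ have the same
$p$-length \cite[VI.6.4]{Hup}, we can write $G=L\rtimes H$. A Sylow
$p$-subgroup $P$ of $H$ acts nontrivially on the irreducible
$H$-module $W:=\Irr(L)$.

Choose $P$-invariant representatives $\psi_1,\dots,\psi_e$ for the
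$H$-orbits that meet $\bC_W(P)\setminus\{1_L\}$. Let $H_i$ be the
stabilizer of $\psi_i$ in $H$, and put
\[t_i:=|H:H_i|,\qquad n_i:=|\bN_H(P):\bN_{H_i}(P)|.\]
By the McKay equality and \eqref{eq-subgroup}, we have
$k_{p'}(H)\leq n_ik_{p'}(H_i)$. So $n_i$ is admissible for $LH_i$,
with $N=L$ and $b=p$. By Sylow's theorem, $n_i$ is the number of fixed
points of $P$ in the orbit of $\psi_i$. Hence
\[\sum_i n_i=|\bC_W(P)|-1\geq p-1.\]

The ratio $t_i/n_i=\nu_p(H)/\nu_p(H_i)$ is an integer, and it is
congruent to $1$ modulo $p$. It is not $1$, because the orbit of
$\psi_i$ generates $W$ and so is not fixed pointwise by $P$. Thus
$t_i/n_i\geq p+1$. Since $p+1-p/n\geq\min\{n,p\}$ for $n\geq1$, we get
\[
\sum_i\frac{t_i-p}{n_i}\geq\sum_i\Big(p+1-\frac p{n_i}\Big)
\geq\sum_i\min\{n_i,p\}\geq p-1.
\]
Proposition~\ref{prop-count} now gives $\acd_{p'}(G)\geq p$, a
contradiction.
\end{proof}

\section{Characters of $p'$-degree and
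$p$-solvability}\label{sec-solvability}

Let $p\geq5$. We use the following part of the classification of Blau
and Zhang \cite{BZ}, as stated in \cite[Theorem~2.1]{GHT}. Suppose
that $H=\bO^{p'}(H)$ has a faithful absolutely irreducible module in
characteristic $p$ of dimension between $2$ and $p-3$. Then $H/\bZ(H)$
is a direct product of simple groups of Lie type in characteristic
$p$, or $(H,p)$ is $(2\cdot\Al_7,7)$ or $(J_1,11)$. For completeness
we deduce the corresponding known statement in characteristic zero.

\begin{lemma}\label{lem-linear}
Let $p\geq5$, and let $H=\bO^{p'}(H)$ be a nontrivial perfect group
with a faithful $\varphi\in\Irr(H)$ of degree at most $p-3$. Then
either $H$ is $\PSL(2,p)$ or $\SL(2,p)$ and $\varphi(1)=(p\pm1)/2$, or
$p=7$, $H=2\cdot\Al_7$ and $\varphi(1)=4$. Only inner automorphisms of
$H$ fix $\varphi$.
\end{lemma}

\begin{proof}
The Sylow $p$-subgroups of $H$ are abelian and generate $H$, so
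$\bO_p(H)$ is central. It acts by scalars of determinant $1$ in degree
less than $p$, and is therefore trivial. Hence $H$ acts faithfully on
the direct sum of the composition factors of a reduction of $\varphi$
modulo $p$.

By the result just quoted, $H/\bZ(H)$ is a subdirect product, and
hence a direct product, of simple groups from that list. So $H$ is a
central product of quasisimple groups, and $\varphi$ is a product of
nontrivial irreducible characters of these groups. The degree bounds
in Section~\ref{sec-simple} and $d(J_1)=56$ leave only covers of
$\PSL(2,p)$, and covers of $\Al_7$ when $p=7$. Each factor has degree
at least $(p-1)/2$, so there is only one. The character tables now
give the listed cases. In each of them the outer automorphism
interchanges the two characters of degree $\varphi(1)$.
\end{proof}

In particular, $d(S)\geq(p-1)/2$ for every nonabelian simple group $S$
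of order divisible by $p$.

Put $\varepsilon:=(-1)^{(p-1)/2}$. The group $\PSL(2,p)$ has $(p+3)/2$
irreducible characters of $p'$-degree, with degree sum
$(p^2-p+1+\varepsilon)/2$. The group $\SL(2,p)$ has $(p+3)/2$ faithful
irreducible characters, all of $p'$-degree, with the larger degree sum
$(p^2+p-1-\varepsilon)/2$.

\begin{proof}[Proof of Theorem~\ref{main-4}]
Write $c:=c_p$, and recall that $c<p-2$. Apply Lemma~\ref{lem-lowest}
to the nonabelian chief factors of order divisible by $p$, obtaining
$L/R=S^r$. Neither $L'$ nor $\bO^{p'}(L)$ lies in $R$, so both equal
$L$. We show that either $\acd_{p'}(G)>c$ or the following holds:
\begin{enumerate}
\item[$(*)$] $\Irr_{p'}(G)=\Irr_{p'}(G/R)$ and $G/R=S\times C$ for
some group $C$, where $S=\PSL(2,p)$, or $S=\SL(2,2^f)$ with
$p=2^f\pm1$.
\end{enumerate}

\smallskip
\emph{Case 1: some $\chi\in\Irr(G|L)$ has degree at most $p-3$.} We
reduce to a central product, as in \cite{ILM,MN,Hung}. Let $\varphi$
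be an irreducible constituent of $\chi_L$. Lemma~\ref{lem-linear}
applies to $L/\Ker(\varphi)$. As $\varphi(1)\geq(p-1)/2$, we have
$\chi_L=\varphi$. So $\Ker(\varphi)$ is normal in $G$ and lies in $R$,
and $R/\Ker(\varphi)$ is the center of $L/\Ker(\varphi)$. Thus $L/R=S$
is $\PSL(2,p)$, or $\Al_7$ with $p=7$. Since $G$ fixes $\varphi$, it
induces only inner automorphisms on $S$.

Put $J:=[R,L]$. The argument shows that $J\leq\Ker(\chi)$ for every
such $\chi$. So all characters in $\Irr(G|J)$ have degree at least
$p-2>c$, and we may assume that $J=1$. Then $L$ is quasisimple with
center $R$, and $G$ is the central product of $L$ and $D:=\bC_G(L)$.
For each $\lambda\in\Irr(R)$ there is a bijection
\[\Irr_{p'}(L|\lambda)\times\Irr_{p'}(D|\lambda)\longrightarrow
\Irr_{p'}(G|\lambda)\]
that multiplies degrees. If $\Irr_{p'}(G|\lambda)$ is nonempty, its
average degree is therefore at least that of $\Irr_{p'}(L|\lambda)$.

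For $S=\Al_7$, the degrees in $\Irr_{7'}(L|\lambda)$ are
$1,6,10,10,15$ if $\lambda$ is trivial, are $4,4,20,20,36$ if
$\lambda$ has order $2$, and are at least $6$ otherwise \cite{Atl}. So
$\acd_{7'}(G)>21/5=c_7$. For $S=\PSL(2,p)$, the average over
$\Irr_{p'}(L|\lambda)$ equals $c$ for trivial $\lambda$ and exceeds
$c$ otherwise. Hence $\acd_{p'}(G)>c$ or $(*)$ holds.

\smallskip
\emph{Case 2: all characters in $\Irr(G|L)$ have degree at least
$p-2$.} Since $\Irr(G|R)\subseteq\Irr(G|L)$, we may assume that $R=1$.
By Lemma~\ref{lem-admissible}(i), we have $\acd_{p'}(G)>c$ as soon as
there are characters $\psi_i$ of $L$ as in
Proposition~\ref{prop-count} with
\begin{equation}\label{eq-strict}
\sum_i\big(\psi_i(1)-c/t_i\big)>c-1.
\end{equation}
A single character of degree at least $2p-5$ is enough.

If $r\geq2$, the character from Lemma~\ref{lem-NT} has degree at least
$\max\{9,(p-1)^2/4\}\geq2p-5$. So let $r=1$, and put $C:=\bC_G(S)$. In
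class (d) we use Lemma~\ref{lem-generic}. In class (a) with
$S\ncong\PSL(2,p)$ we use Lemma~\ref{lem-NT}, since
$d(S)\geq(p^2-1)/2$.

Lemma~\ref{lem-NT} also handles the sporadic groups with
$d(S)\geq2p-5$. Any other sporadic $S$ is one of the six groups in
Lemma~\ref{lem-sporadic}(ii), and $p$ is the largest prime divisor of
$|S|$. We then take the character of degree $45$ or $275$. It extends
to its inertia group, which has index at most $2$, because
$|G:S\times C|\leq2$.

In class (b), the Steinberg character has degree $q\geq2p-1$, unless
$q$ is even and $p=q\pm1$. As $\SL(2,4)\cong\PSL(2,5)$, we are left
with $S=\PSL(2,p)$, and with $S=\SL(2,q)$, where $q=2^f\geq8$ and
$p=q\pm1$. Here $G/(S\times C)$ is cyclic of order $o$ prime to $p$,
so every irreducible character of $S$ extends to its inertia group. If
$o=1$, then $(*)$ holds. Assume that $o>1$, and take representatives
of all $G$-orbits on $\Irr_{p'}(S)\setminus\{1_S\}$ in
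\eqref{eq-strict}.

Let $S=\PSL(2,p)$. Then $G$ interchanges the two characters of degree
$w:=(p+\varepsilon)/2$ and fixes the others. By the definition of $c$,
the sum of $\theta(1)-c$ over the nontrivial $\theta\in\Irr_{p'}(S)$
is $c-1$. So the left side of \eqref{eq-strict} is
\[(c-1)-2(w-c)+(w-c/2)=(c-1)+(3c/2-w).\]
This exceeds $c-1$, as $c\geq p/2$ and $w\leq(p+1)/2$.

Let $S=\SL(2,q)$. Besides $1_S$ and the Steinberg character,
$\Irr_{p'}(S)$ consists of $(p-1)/2$ characters, of degree $p-2$ if
$p=q+1$ and of degree $p+2$ if $p=q-1$. They are labeled by the pairs
$\{\mu,\mu^{-1}\}$ of nontrivial characters of a torus of order $p$,
and a generator of $\Out(S)$ acts by $\mu\mapsto\mu^2$. Since
$2^j\not\equiv\pm1\pmod p$ for $0<j<f$, their $G$-orbits all have
length $o$. Each orbit contributes at least $p-2-c/o>0$ to
\eqref{eq-strict}. Two orbits contribute at least $2p-4-c>c$. If there
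is only one, then $o=(p-1)/2$ and it contributes more than $p-4$. The
Steinberg character adds $q-c>1$, and $p-3>c-1$. So \eqref{eq-strict}
holds in either case.

\smallskip
Finally, assume $(*)$. Then $\acd_{p'}(G)=\acd_{p'}(S)\acd_{p'}(C)$.
The degrees listed above give
\[
\acd_{p'}(\SL(2,2^f))=
\begin{cases}
(p^2-p+2)/(p+3)=c&\text{if }p=2^f+1,\\
(p+1)(p+2)/(p+3)>c&\text{if }p=2^f-1.
\end{cases}
\]
Thus $\acd_{p'}(G)\geq c$. Equality forces $S$ to be as in the theorem
and all characters in $\Irr_{p'}(C)$ to be linear, so that
$G/K\cong S\times C/C'$. Conversely, if $G/K\cong S\times A$ as in the
theorem, then $\acd_{p'}(G)=\acd_{p'}(G/K)=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-3}]
The group $G$ is $p$-solvable, by \cite[Theorem~1.2]{Hung} if $p\leq3$
and by Theorem~\ref{main-4} otherwise. Since $c_p\leq p$, it has
$p$-length at most $1$ by Theorem~\ref{thm-length}. So $\bO^{p'}(G)$
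lies in the $p$-nilpotent group $\bO_{p',p}(G)$.
\end{proof}

\begin{remark}
Theorem~\ref{main-3} has no analogue for $\acd_{\QQ_p,p'}$ with a
constant greater than $2$. For $p=2$ this is shown by $\Sy_4$. For odd
$p$, take $V\rtimes X$ of type (II), let $A$ be a direct product of
$n$ cyclic groups of order $4$, and form
\[G_n:=(V\times A)\rtimes(X\times\langle z\rangle),\]
where $X$ centralizes $A$ and the involution $z$ inverts $V\times A$.
Then $G_n$ has $p$-length $2$.

Suppose that a $\QQ_p$-valued irreducible character of $G_n$ lies over
$\psi\times\lambda\in\Irr(V\times A)$, with $\lambda$ of order $4$.
Then $\psi\times\lambda$ is $G_n$-conjugate to
$\psi\times\lambda^{-1}$. As $|X|$ is odd, this forces $\psi=1_V$.
Hence $\Irr_{\QQ_p,p'}(G_n)$ consists of at least $(4^n-2^n)/2$
characters of degree $2$, together with $O(2^n)$ characters of degree
at most $2|X|$. So $\acd_{\QQ_p,p'}(G_n)\to2$.
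\end{remark}

\section{Characters of $p'$-degree and the focal
subgroup}\label{sec-focal}

\begin{proof}[Proof of Theorem~\ref{main-2}]
Put $b:=2(h+1)/(h+3)$ if $p$ is odd and $b:=2-2/h$ if $p=2$, so that
$b<2$. We may assume that $h>1$ and $\acd_{p'}(G)<2$.

By Theorem~\ref{main-3}, $Y:=\bO^{p'}(G)$ has a normal $p$-complement
$U$. Since $Y$ is generated by $p$-elements, $U=[U,P]$ and $Y'=UP'$.
The characters in $\Irr(G|Y')$ are nonlinear, so their degrees exceed
$b$. Passing to $G/Y'$ does not change $h$. We may therefore assume
that $G=P\rtimes H$ with $P$ abelian. Then $P=V\times\bC_P(H)$, where
$V:=[P,H]=P\cap G'$ has order $h$ and is complemented in $G$.

No nontrivial character of $V$ is $G$-invariant. So the lengths
$t_1,\dots,t_e$ of the $G$-orbits on $\Irr(V)\setminus\{1_V\}$ are at
least $2$, are prime to $p$, and have sum $h-1$. In particular
$h\neq2$, which proves the last assertion of (ii), and $b>1$. By
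Proposition~\ref{prop-count} and Lemma~\ref{lem-admissible}(i), it
suffices to show that $\sum_i(1-b/t_i)\geq b-1$.

Let $p$ be odd. For $2\leq t\leq h-1$ we have
\[1-\frac bt-\frac t{h+3}=\frac{(t-2)(h+1-t)}{t(h+3)}\geq0.\]
So the sum is at least $(h-1)/(h+3)=b-1$.

Let $p=2$. The $t_i$ and their sum are odd, so $e$ is odd. If $e=1$,
the sum is $1-b/(h-1)=b-1$. If $e\geq3$, each term exceeds $1/3$, and
the sum exceeds $1>b-1$.

For $h=1$ the bounds are attained by abelian groups. For odd $h>1$
they are attained by the dihedral group of order $2h$, for $h=2$ by
$\Sy_4$, and for even $h\geq4$ by the affine group
$\mathrm{AGL}(1,h)$.
\end{proof}

\begin{thebibliography}{ABCD}

\bibitem[BZ]{BZ}
H.\,I. Blau and J. Zhang, Linear groups of small degree over fields of
finite characteristic, \emph{J. Algebra} \textbf{159} (1993),
358--386.

\bibitem[Br]{Brauer}
R. Brauer, On groups whose order contains a prime number to the first
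power I, \emph{Amer. J. Math.} \textbf{64} (1942), 401--420.

\bibitem[Atl]{Atl}
J.\,H. Conway, R.\,T. Curtis, S.\,P. Norton, R.\,A. Parker, and
R.\,A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford,
1985.

\bibitem[EL]{EL}
R. Elsharif and M.\,L. Lewis, The average of some irreducible
character degrees, arXiv:2203.12704.

\bibitem[Fe]{Feit}
W. Feit, Extending Steinberg characters, \emph{Contemp. Math.}
\textbf{153} (1993), 1--9.

\bibitem[GLS]{GLS}
D. Gorenstein, R. Lyons, and R. Solomon, \emph{The Classification of
the Finite Simple Groups, Number 3}, Amer. Math. Soc., Providence, RI,
1998.

\bibitem[GHT]{GHT}
R. Guralnick, F. Herzig, and P.\,H. Tiep, Adequate groups of low
degree, \emph{Algebra Number Theory} \textbf{9} (2015), 77--147.

\bibitem[Hun]{Hung}
N.\,N. Hung, Characters of $p'$-degree and Thompson's character degree
theorem, \emph{Rev. Mat. Iberoam.} \textbf{33} (2017), 117--138;
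arXiv:1506.06450.

\bibitem[Hup]{Hup}
B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem[Is]{Is}
I.\,M. Isaacs, \emph{Character Theory of Finite Groups}, AMS Chelsea,
Providence, RI, 2006.

\bibitem[ILM]{ILM}
I.\,M. Isaacs, M. Loukaki, and A. Moret\'o, The average degree of an
irreducible character of a finite group, \emph{Israel J. Math.}
\textbf{197} (2013), 55--67.

\bibitem[LS]{LS}
V. Landazuri and G.\,M. Seitz, On the minimal degrees of projective
representations of the finite Chevalley groups, \emph{J. Algebra}
\textbf{32} (1974), 418--443.

\bibitem[Le]{Lewis}
M.\,L. Lewis, Variations on average character degrees and
$p$-nilpotence, \emph{Israel J. Math.} \textbf{215} (2016), 749--764;
arXiv:1507.00309.

\bibitem[MN]{MN}
A. Moret\'o and H.\,N. Nguyen, On the average character degree of
finite groups, \emph{Bull. Lond. Math. Soc.} \textbf{46} (2014),
454--462.

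\bibitem[Na]{Nav}
G. Navarro, Number of Sylow subgroups in $p$-solvable groups,
\emph{Proc. Amer. Math. Soc.} \textbf{131} (2003), 3019--3020.

\bibitem[NT]{NT}
G. Navarro and P.\,H. Tiep, Degrees of rational characters of finite
groups, \emph{Adv. Math.} \textbf{224} (2010), 1121--1142.

\bibitem[OW]{OW}
T. Okuyama and M. Wajima, Character correspondence and $p$-blocks of
$p$-solvable groups, \emph{Osaka J. Math.} \textbf{17} (1980),
801--806.

\bibitem[Qi]{Qian}
G. Qian, On the average character degree and the average class size in
finite groups, \emph{J. Algebra} \textbf{423} (2015), 1191--1212.

\bibitem[Sc]{Schmid}
P. Schmid, Extending the Steinberg representation, \emph{J. Algebra}
\textbf{150} (1992), 254--256.

\bibitem[Ta]{Tate}
J. Tate, Nilpotent quotient groups, \emph{Topology} \textbf{3} (1964),
suppl.~1, 109--111.

\bibitem[Th]{Th}
J.\,G. Thompson, Normal $p$-complements and irreducible characters,
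\emph{J. Algebra} \textbf{14} (1970), 129--134.

\end{thebibliography}
\end{document}
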